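\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathbb T}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Parallel Weyl tensor and fibrations over the circle]{Compact manifolds with parallel Weyl tensor\\ and fibrations over the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact pseudo-Riemannian manifold with parallel Weyl tensor, neither conformally flat nor locally symmetric. We show that a covering of $M$ with at most six sheets is a bundle over the circle in each of three cases: the metric has index at most two; its Ricci tensor has rank at most one; the dimension is even and the metric is real-analytic or complete. The number six is optimal. We also determine the two ways in which the conclusion could fail in the remaining cases.
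\end{abstract}

\maketitle

\section*{Introduction}
An \emph{ECS manifold} is a pseudo-Riemannian manifold $(M,g)$ of dimension $n\ge4$ whose Weyl tensor $W$ is parallel and nonzero, while its curvature tensor is not parallel. It carries a null parallel distribution $\D$ of dimension $d\in\{1,2\}$, the \emph{Olszak distribution}. Compact examples exist in all dimensions $n\ge5$ \cite{DR10,DTnew}, and both values of $d$ occur \cite{DThom}. The \emph{index} of a metric of signature $(p,q)$ is $\min(p,q)$. We say that a manifold \emph{fibres} if it is the total space of a bundle over the circle.

Derdzinski and Roter \cite[Theorems A and B]{DR} proved that every compact ECS manifold has zero Euler characteristic and an infinite fundamental group. In index one they obtained a stronger conclusion: a two-fold covering fibres. Derdzinski and Terek extended the latter theorem, outside the locally homogeneous case, first to $d=1$ \cite{DTtop}, and recently to Ricci-recurrent metrics with $d=2$ whose Ricci tensor takes values in a parallel line field \cite{DTrec}. In all these results the fibres are the leaves of a parallel distribution of codimension one. Such a distribution need not exist when $d=2$, and our first theorem does not require one. We write $\rho$ for the Ricci tensor.

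\begin{mainthm}\label{A}
A compact ECS manifold $(M,g)$ of dimension $n$ has a covering of degree at most six which fibres, provided that one of the following conditions holds.
\begin{enumerate}
\item[(a)] The index of $g$ is at most two, as it is whenever $n\le5$.
\item[(b)] $\rank\rho\le1$ everywhere, as it is whenever $g$ is Ricci-recurrent.
\item[(c)] $n$ is even, and either $g$ is geodesically complete, or $\rho$ has no zero of infinite order. The latter holds whenever $g$ is real-analytic.
\end{enumerate}
\end{mainthm}

In these cases a subgroup of index at most six in $\pi_1M$ maps onto $\Z$, and all $L^2$ Betti numbers of $M$ vanish \cite{Lu}. This strengthens both assertions about compact manifolds in \cite[Theorem A]{DR}. Theorem~\ref{A} is a consequence of the next result, proved in Section~\ref{proofs}.

\begin{mainthm}\label{B}
Suppose that no covering of degree at most six of a compact ECS manifold $(M,g)$ fibres. Then $d=2$, the index is at least three, $\rank\rho=2$ somewhere, and one of the following holds.
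\begin{enumerate}
\item[(i)] $n$ is odd, and $\D^\perp$ has a compact leaf which, with its flat affine connection, is incomplete or has a fundamental group that is not virtually solvable.
\item[(ii)] $g$ is incomplete and $\rho$ vanishes to infinite order at some point. In addition, $n$ is odd, or $\D^\perp$ has a compact leaf whose transverse holonomy contains an irrational rotation.
\end{enumerate}
\end{mainthm}

We do not know whether (i) or (ii) can occur. The two-fold coverings of the earlier theorems, however, are not enough in general.

\begin{mainthm}\label{C}
For every odd $n\ge5$ and every signature of index at least two, there is a compact real-analytic ECS $n$-manifold of that signature whose coverings of degree at most five all have $b_1=0$, and hence do not fibre. Manifolds with this property also exist in all sufficiently large even dimensions.
\end{mainthm}

Thus six is the best constant in both (a) and (c). The examples, given in Section~\ref{examples}, are not Ricci-recurrent; compare \cite[Question V]{DRglob}.

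For $d=2$, the local leaf spaces of $\D^\perp$ are surfaces in a three-dimensional vector space \cite{DRproj}, \cite[Section 10]{DR}. Our main tool is that the volumes of compact leaves, and of certain leaf closures, are the values of a homogeneous polynomial of degree $n-3$ on that space. This is in the spirit of the cohomological formula of Goldman and Hirsch \cite{GH} for the volume of an affine manifold.

\section{Preliminaries}\label{prel}
Manifolds are smooth, connected and without boundary. We use Reeb's local stability theorem \cite{MM} and Tischler's theorem \cite{Ti}: \emph{a compact manifold with a nowhere-zero closed $1$-form fibres}. We also need three facts about real linear groups; see \cite{Tits} for the first, and \cite[Chapters II--IV]{Ra} for the others.
\begin{enumerate}
\item[(G1)] If a linear Lie group has a closed solvable normal subgroup with compact quotient, its finitely generated discrete subgroups are virtually solvable. (They are amenable, so the Tits alternative applies.)
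\item[(G2)] A discrete solvable linear group is polycyclic. The dimension of the unipotent radical of its Zariski closure is at most its Hirsch length, which, in the torsion-free case, equals its cohomological dimension.
\item[(G3)] A discrete Zariski-dense subgroup of a unipotent group is a lattice. An automorphism preserving it acts on the Lie algebra with an integral characteristic polynomial.
\end{enumerate}
Recall also that orbits of unipotent linear groups are closed and contractible.

\begin{remark}\label{equi}
Let $Y$ be a compact oriented manifold, and let $\pi_1Y$ act on a contractible manifold $N$ of the same dimension, preserving a volume form $\mu$. Then $\int_YF^*\mu$ is the same for all equivariant maps $F:\widetilde Y\to N$. Indeed, such maps are sections of a bundle over $Y$ with contractible fibres, and so are mutually homotopic.
\end{remark}

\section{ECS manifolds}\label{ecs}
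Until Section~\ref{examples}, $(M,g)$ is a compact ECS manifold. Put $S=\rho/(n-2)$ and $C=\nabla S$. By \cite[Section 2]{DR}, $S$ is the Schouten tensor, its image lies in $\D$, and $C$ is totally symmetric. Also $C\not\equiv0$, since $g$ is not locally symmetric. The leaves of $\D^\perp$ are flat and totally geodesic. If $d=1$, the connection in $\D$ is flat. If $d=2$, then $W=\pm\,\omega\otimes\omega$ for a parallel $2$-form $\omega$, defined up to sign, with kernel $\D^\perp$.

\begin{remark}\label{done}
If $d=1$, then $M$ or a two-fold covering of $M$ fibres. For metrics that are not locally homogeneous this is \cite[Theorem A]{DTtop}. Otherwise $S$ is nowhere zero. Locally $S=f\,ds\otimes ds$ with $ds$ parallel, and $df\wedge ds=0$ by symmetry of $C$. Hence $\pm|f|^{1/2}ds$ is closed, and Tischler's theorem applies.
\end{remark}

\emph{From now on $d=2$.} A \emph{leaf}, unless stated otherwise, is a leaf of $\D^\perp$. An object is \emph{basic} if it is locally pulled back from the leaf space.

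The tractor bundle $\mathcal T=\R\oplus TM\oplus\R$ of \cite{BEG} has the connection
\[
\nabla_u(a,w,b)=\bigl(d_ua-g(u,w),\ \nabla_uw+aSu+bu,\ d_ub-S(u,w)\bigr)
\]
and the parallel quadratic form $Q=2ab+g(w,w)$, with polarization $\langle\,,\rangle$. As $C$ is symmetric, the curvature sends $(a,w,b)$ to $(0,W(\cdot,\cdot)w,0)$. Thus $\{(a,w,0):w\in\D\}$ is a null, parallel, flat subbundle of rank three. Its parallel sections over the universal covering $\widetilde M$ correspond to the functions $a$ with $\nabla a\in\D$ and $\nabla da=-aS$. Call the space of these functions $E^*$. Evaluation defines a map $x:\widetilde M\to E$ into the dual space, with
\begin{equation}\label{hess}
\nabla dx=-S\otimes x,\qquad \Ker dx=\D^\perp,\qquad x\notin\operatorname{Im}dx.
\end{equation}
This is a version of the map $F$ in \cite[Section 10]{DR}. It realizes the local leaf spaces as surfaces in $E$ transverse to the radial direction, with second fundamental form $-S$. By \eqref{hess}, $S$ and $C$ are basic, and geodesics project to geodesics of the induced connection, which lie in planes through $0$.

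Fix a determinant on $E$. The basic area form $\alpha(u,v)=\det(x,d_ux,d_vx)$ is parallel, and so it is a constant multiple of $\omega$. Therefore $x$ is equivariant under a representation $h:\pi_1M\to\mathrm{GL}(E)$ with $\det h=\pm1$. The transverse holonomy of a loop $\gamma$ in a leaf is the germ of $h(\gamma)$; it is trivial if and only if $h(\gamma)=1$.

A \emph{box} is a foliation chart $B\times(\text{ball})$, extending past its closure, in which $B$ is a round disc in an affine plane of $E$ not containing $0$, and
\[
x=y/\sigma(y),\qquad y\in B,
\]
with $\sigma$ positive and homogeneous of degree one. We identify unions of plaques with subsets of $B$. A \emph{chord} is the intersection of $B$ with a line.

\section{Bands}\label{bands}
Whenever bands are discussed, we assume that
\begin{equation}\label{stand}
\text{$\det h=1$, and no compact leaf has finite holonomy.}
\end{equation}
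A \emph{band} is a connected open union $O$ of leaves, in some covering of $M$, together with a proper basic submersion $t$ onto an open interval. Its levels $Y_t$ are compact and connected.

\begin{lemma}\label{band}
For a dense set of values of $t$, all leaves in $Y_t$ are dense in $Y_t$. Moreover, with $H=h(\pi_1O)$, a band is of one of two types.
\begin{enumerate}
\item[(a)] \emph{Straight:} $x$ maps each level into a plane $E_t$, which is not constant on any interval. All $E_t$ contain one vector $e\ne0$, and $H$ acts on $E/\R e$ by scalars.
\item[(b)] \emph{Curved:} after reparametrizing $t$, there are a basic function $\theta$ on $\widetilde O$ and a traceless $X\in\operatorname{End}E$ having a cyclic vector, such that
\[
\alpha=d\theta\wedge dt,\quad x(t,\theta)=e^{\theta X}x(t,0),\quad \theta\circ\gamma=\theta+\tau_\gamma,\quad h(\gamma)=e^{\tau_\gamma X}
\]
for $\gamma\in\pi_1O$. The constants $\tau_\gamma$ form a dense subgroup of $\R$.
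\end{enumerate}
\end{lemma}

\begin{proof}
Dividing $\alpha$ by $dt$ gives a nowhere-zero closed $1$-form on each level. Integrating it from a fixed transversal, we get $\theta$ with $\alpha=d\theta\wedge dt$. As $Y_t$ is compact, $\theta:\widetilde Y_t\to\R$ is a trivial fibration whose fibres are the leaves. Thus $x=x(t,\theta)$, and
\[
x(t,\theta+\tau_\gamma(t))=h(\gamma)x(t,\theta)
\]
for smooth period functions $\tau_\gamma$. If the period group were cyclic for all $t$ in an interval, the ratios of periods would be rational and continuous, hence constant, on a subinterval. The leaves there would be compact with trivial holonomy, contrary to \eqref{stand}. So the set $I$ of those $t$ whose periods are dense in $\R$ is dense. This proves the first claim.

Let $E_t$ be the span of $x(t,\cdot)$; its dimension is $2$ or $3$. For $t\in I$, the components of $x(t,\cdot)$ span a function space invariant under a dense group of translations, and hence under all of them. Therefore $x(t,\theta)=e^{\theta X_t}x(t,0)$ and $h(\gamma)|_{E_t}=e^{\tau_\gamma(t)X_t}$ for some $X_t\in\operatorname{End}E_t$.

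Suppose that $E_{t_0}=E$ for some $t_0\in I$. Then $X=X_{t_0}$ is traceless and has a cyclic vector. One-parameter linear groups in dimensions at most three are closed. So, for $t\in I$, both $X_t$ and $X|_{E_t}$ generate the closure of $H|_{E_t}$. By continuity, $Xx=b(t)\,\partial_\theta x$ for all $t$, with $b$ smooth. Since $\dim\Ker X\le1$, the function $b$ has no zeros. Replacing $dt$ by $b\,dt$ and $\theta$ by $\theta/b$, we get $b=1$. Now $e^{sX}$ fixes $x(t,0)$ for $s=\tau_\gamma(t)-\tau_\gamma(t_0)$. As $Xx\ne0$, continuity forces $s=0$, and (b) follows.

Otherwise all $E_t$ are planes. They are not constant on any interval, by \eqref{hess}, and their annihilators form a curve of common eigenlines of $H$ in $E^*$. Since $H$ does not consist of scalars, this curve spans a plane $e^\perp$, on which each element of $H$ is a scalar. This is (a).
\end{proof}

On a curved band, $\det(x,Xx,X^2x)$ does not vanish on any open set. So the type of a band can be read off from any open part of it.

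\section{The volume polynomial}\label{volume}
For $y\in E$, regard $\hat y=\det(y,\cdot,\cdot)\in\Lambda^2E^*$ as a parallel skew-adjoint endomorphism of $\mathcal T$. These endomorphisms commute, and the curvature of $\mathcal T$ is a constant multiple of $\alpha\otimes\hat x$. Let $A$ be a basic equivariant $E$-valued $1$-form with $dA=\alpha\otimes x$. Adding a suitable constant multiple of $\hat A$ makes the connection flat, without changing it along the leaves or on $(E^*)^\perp$.

Such an $A$ exists on every curved band, namely $A=-(\int_{t_0}^tx\,dt)\,d\theta$. It also exists near a compact leaf whose holonomy is trivial or dense in a circle of rotations: average a primitive on a transverse disc.

In either situation, let $\T$ be the space of parallel sections of the flat connection, over the universal covering of the open set in question. A null complement of $(E^*)^\perp$ gives a decomposition
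\[
\T=E\oplus V\oplus E^*,\qquad Q(y,v,\eta)=2\eta(y)+\langle v,v\rangle,
\]
in which $V\cong\D^\perp/\D$ has dimension $n-4$. For $y\ne0$, let $N_y\cong\R^{n-2}$ be the set of null vectors in $\T$ projecting to $y\in E=\T/(E^*)^\perp$. Each tangent space of $N_y$ contains $y^\perp\subset E^*$, with quotient $V$. The metric of $V$, an orientation of $V$, and the bivector $\hat y\in\Lambda^2y^\perp$ define a volume form $\mu_y$ on $N_y$.

The section $p=(0,0,1)$ becomes an equivariant $\T$-valued map, with $d_up=(0,u,0)$ for $u\in\D^\perp$. It maps each leaf locally diffeomorphically into $N_x$. It pulls $|\mu_x|$ back to the leafwise density defined on $M$ by $\alpha$ and the metric of $\D^\perp/\D$. Volumes of leaves will refer to this density.

\begin{remark}\label{dev}
Let $\nu=(1,0,0)$. It is an $E^*$-valued function, constant on leaves, with $\nu(x)=1$, $\nu(dx)=0$ and $d\nu(dx)=S$. Along a leaf, $p$ modulo $\R\nu$ is an affine map, and $N_x$ projects bijectively onto its target, an affine $(n-2)$-space. Hence $p$ maps a complete simply connected leaf diffeomorphically onto $N_x$.
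\end{remark}

\begin{remark}\label{poly}
If $K_1y,\dots,K_{n-2}y\in V\oplus y^\perp$ depend linearly on $y\in E$, then $f(y)=\mu_y(K_1y,\dots,K_{n-2}y)$ is a homogeneous polynomial of degree $n-3$. Indeed, the component of their exterior product in $\Lambda^{n-4}V\otimes\Lambda^2E^*\cong E$ equals $f(y)y$, and is polynomial of degree $n-2$. The coordinates of $y$ being coprime, $f$ is a polynomial.
\end{remark}

\begin{lemma}\label{vol}
In each of the following cases there is a homogeneous polynomial $P$ of degree $n-3$ on $E$ with the stated property.
\begin{enumerate}
\item[(a)] Near a compact leaf with trivial holonomy, in any covering of $M$, the volumes of leaves equal $P(x)$.
\item[(b)] On a curved band, $\int_{Y_t}|d\theta\wedge\mu_x|=P(x)$, and $P$ is $e^{\R X}$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (b); for (a), omit $\theta$ and put $X=0$. Passing to a double covering, we may assume $\D^\perp/\D$ to be oriented. Fix a level $Y$. For $y\ne0$, the group $\pi_1Y$ acts on the contractible manifold
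\[
\mathcal N_y=\{(\theta,p):p\in N_{e^{\theta X}y}\},
\]
preserving $d\theta\wedge\mu$. Let $P(y)$ be the number assigned to this action by Remark~\ref{equi}. Translating $\theta$ shows that $P$ is $e^{\R X}$-invariant. Using the map $(\theta,p)$ on $\widetilde Y_t$, we see that $P(x(t,0))$ is the volume of $Y_t$, for a suitable orientation.

Now choose a smooth null complement of $(E^*)^\perp$ in the bundle $\mathcal T|_Y$. It gives an equivariant family of linear lifts $s_z:E\to\T$, $z\in\widetilde Y$, with null images. Compute $P(y)$ from the map $z\mapsto(\theta(z),s_z(e^{\theta(z)X}y))$. Its leafwise derivatives are linear in $y$. By Remark~\ref{poly}, the integrand is a homogeneous polynomial in $y$ of degree $n-3$.
\end{proof}

\section{Compact leaves}\label{compact}
\begin{lemma}\label{seif}
Suppose that some compact leaf has finite holonomy, and no covering of $M$ of degree at most six fibres. Then $n$ is odd, $\rank S=2$ somewhere, and the polynomial $P$ of Lemma~\ref{vol}(a) has no complex linear factor.
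\end{lemma}

\begin{proof}
In $\widehat M=\widetilde M/\Ker h$ all leaves have trivial holonomy, and the compact ones fill a nonempty open set. On a component of this set, their volume is $P(x)$ for a single polynomial $P$. Let $z$ be a frontier point of the component. Compact subsets of the leaf through $z$ have product neighbourhoods, so that this leaf has volume at most $P(x(z))$. Since it has bounded geometry, it is compact (cf.\ \cite{Ep}). Thus all leaves of $\widehat M$ are compact, $P(x)>0$ everywhere, and $P$ is invariant under $H=h(\pi_1M)$.

The leaf space of $\widehat M$ is a surface on which $H$ acts properly and cocompactly. By Selberg's lemma, its quotient $\Sigma$ by some normal subgroup $H_0$ of finite index is a closed oriented surface. The submersion $\widehat M/H_0\to\Sigma$ is $H/H_0$-equivariant.

If $\Sigma$ were a torus, $H/H_0$ would preserve a flat metric. It would act on the parallel $1$-forms through a rotation group of order at most $6$ or a dihedral group of order at most $12$. Some nonzero parallel form would then have a stabilizer of index at most six. Tischler's theorem, applied to its pullback, would contradict our hypothesis.

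If $\Sigma$ is a sphere, $x$ induces a covering of the sphere of rays in $E$. So $P>0$ on $E\smallsetminus\{0\}$. Hence $P$ has even degree and no complex linear factor, as such a factor would have real zeros. At a point farthest from the origin, $\rank S=2$.

Let $\chi(\Sigma)<0$. We may assume that $H_0$ lies in the identity component $G$ of the stabilizer of $P$ in $\mathrm{SL}(E)$. The group $G$ preserves no line in $E$. Otherwise the pencil of planes through that line would define a line field on $\Sigma$ with singularities of index $1$ only.

Suppose that the unipotent radical of $G$ is nontrivial. Its fixed space is then a plane $\Ker\ell$. The radical consists of the maps $y\mapsto y+\ell(y)e$, with $e$ ranging over a nonzero $G$-invariant subspace of $\Ker\ell$, and thus over all of $\Ker\ell$. This gives $P=c\,\ell^{n-3}$, so that $x/\ell(x)$ defines a flat affine structure on $\Sigma$. By Benz\'ecri's theorem \cite{Be}, $\chi(\Sigma)=0$, a contradiction.

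So $G$ is reductive and irreducible. As $P$ is nonconstant, the Lie algebra of $G$ is $\mathfrak{so}(q)$ for a nondegenerate quadratic form $q$, and $P=c\,q^{m}$. Again $n$ is odd and $P$ has no linear factor. We may assume that $q(x)>0$. The map $x/\sqrt{q(x)}$ induces a metric of constant curvature on $\Sigma$, and $\chi(\Sigma)<0$ forces $q$ to be negative definite on $x^\perp$. At a minimum of $q(x)$, formula \eqref{hess} gives $q(x)S\le q(dx,dx)$, whence $\rank S=2$.
\end{proof}

\section{Existence of bands}\label{exist}
In this section and the next we assume \eqref{stand}.

\begin{lemma}\label{chords}
Let $\Theta$ be a symmetric covariant tensor field of degree $m\ge1$ such that $U=\{\Theta\ne0\}$ is neither empty nor all of $M$. Suppose that, locally in $U$, we have $\Theta=\pm\beta^m$ for a closed basic $1$-form $\beta$. Suppose also that $U$ meets each box in a union of chords along which $\beta$ vanishes. Then $M$ contains a straight band.
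\end{lemma}

\begin{proof}
Fix a Riemannian metric, finitely many boxes, and $r>0$ such that each closed $r$-ball lies in one of the boxes, over the disc concentric with $B$ of one third its radius. Let $\delta(z)\in[0,\infty]$ be the infimum of $\int|\beta|$ over paths of length at most $r$ from $z$ to $M\smallsetminus U$, where $|\beta|=0$ off $U$.

Take such a path with $z\in U$, and stop it when it leaves $U$. The chords in $U$ do not cross one another. So those met by the path sweep out a convex strip in $U$, bounded by the chord through $z$ and a limit chord disjoint from $U$. Call the variation of a primitive of $\beta$ across the strip its \emph{width}. It is at most $\int|\beta|$.

If the widths of a sequence of such strips tend to zero, so do their areas. Otherwise infinitely many of them would contain a common disc, on which $\beta\ne0$. Consequently, $\delta>0$ on $U$. Also, there is $\delta_0>0$ such that every strip of width less than $\delta_0$ can be crossed, from $z$, along a segment of length less than $r/2$. On this segment $\int|\beta|$ equals the width.

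Hence $\delta'=\min(\delta,\delta_0)$ does not change if $r$ is replaced by $r/2$. It follows that $|\delta'(z)-\delta'(z')|\le\int|\beta|$ for every path of length at most $r/2$ joining $z$ to $z'$. So $\delta'$ is continuous, constant on the integral manifolds of $\beta$, and zero exactly off $U$. It takes some value in $(0,\delta_0)$. The corresponding level is a compact subset of $U$. Locally it consists of at most two chords, since a component of $U\cap B$ has at most two limit chords. Thus $\beta$ has a compact integral manifold. As $\beta$ is closed, the nearby ones on either side form a band, which is straight.
\end{proof}

\begin{lemma}\label{getband}
Either a covering of $M$ of degree at most three fibres, or some covering of $M$ contains a band. If $\rank S\le1$ everywhere, this band can be chosen straight.
\end{lemma}

\begin{proof}
First let $\rank S\le1$. The local leaf spaces are then surfaces of zero Gaussian curvature in $E$. By the classical lemma on such surfaces \cite{Ma}, each point with $S\ne0$ lies on a straight ruling that crosses the whole box and contains no zero of $S$. Near such a point $\nu=\nu(s)$, where the levels of $s$ are the rulings. The smooth symmetric tensor field
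\[
\Theta(u,u,u)=\det(\nu,d_u\nu,\nabla d\nu(u,u))
\]
equals $\det(\nu,\nu',\nu'')\,ds^3$ there, and vanishes where $S=0$.

If $\Theta\equiv0$, then $\nu$ and $\nu'$ locally annihilate a fixed vector $e\ne0$. So $x\in x_0(s)+\R e$ for a curve $x_0$, and $S=\nu'(x_0')\,ds^2$. In that case we redefine $\Theta$ to be $S$. Now, if $\Theta$ has a zero, Lemma~\ref{chords} applies. If not, $\Theta$ yields a nowhere-zero closed $1$-form on a covering of degree at most two.

Next let $\rank S=2$ somewhere. A nonconstant basic function produces a band, by Sard's theorem. We may therefore assume that the determinant of $S$ relative to $\alpha$ is a nonzero constant, so that $S$ is a transverse metric, and that $S(C,C)$ is constant. The first condition makes $C$ trace-free.

The curvature of the transverse connection is, up to sign, $(u,v,w)\mapsto S(v,w)u-S(u,w)v$. It is $S$-skew in $w$, so $\nabla C$ is totally symmetric. The Levi-Civita connection of $S$ is $\nabla+\frac12S^{-1}C$. Its derivative of $C$ differs from $\nabla C$ by a symmetric sum of three contractions of $C\otimes C$, and so is totally symmetric too. In null coordinates $s_1,s_2$ of $S$, complex conjugate if $S$ is definite, this says that
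\[
C=a_1(s_1)\,ds_1^3+a_2(s_2)\,ds_2^3 .
\]
Here $S(C,C)$ is a nonzero multiple of $a_1a_2$.

If $S(C,C)\ne0$, then $a_1^{1/3}ds_1+a_2^{1/3}ds_2$, with real or mutually conjugate roots, is a nowhere-zero closed real $1$-form with at most three values.

If $S(C,C)=0$, then $S$ is indefinite, as $C\not\equiv0$. On a covering of degree at most two, one summand, say $\Theta=a_1\,ds_1^3$, is globally defined and not identically zero. If it has no zeros, its cube root is a nowhere-zero closed form. Otherwise Lemma~\ref{chords} applies. Indeed, $a_2=0$ wherever $a_1\ne0$. So the null curves $s_1=\mathrm{const}$ through such points stay in $\{\Theta\ne0\}$ and are unparametrized $\nabla$-geodesics, that is, chords.
\end{proof}

\section{Ends of bands}\label{ends}
Call $X$ \emph{hyperbolic} or \emph{elliptic} if its eigenvalues are $0,\pm\kappa$, with $\kappa\ne0$ real or, respectively, imaginary. The argument below, in which charts degenerate along an incomplete end, is related to that of Carri\`ere \cite{Ca}.

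\begin{proposition}\label{end}
Suppose that a covering of $M$ contains a band, and no covering of degree at most two fibres. Then this band is curved. Moreover, $M$ or a double covering of $M$ contains a curved band $O$ with $X$ hyperbolic or elliptic, for which either (ii) of Theorem~\ref{B} holds, or
\begin{equation}\label{caps}
\begin{array}{l}
\text{$X$ is elliptic, $P>0$ off $\Ker X$, and an end of $O$ is a punctured}\\
\text{neighbourhood of a compact leaf $L$ on which $x\in\Ker X$.}
\end{array}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a maximal band.} Let $\Omega\subset M$ be the union of the images of all bands in all coverings. The functions $t,t'$ of two bands satisfy $dt\wedge dt'=0$ wherever the images overlap. To see this, note that a level with dense leaves projects onto the closure of any one of them. If $dt\wedge dt'\ne0$ somewhere, the image of one such $t$-level would contain a dense set of nearby $t'$-levels. It would then have interior points, which is absurd.

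So the images of levels foliate $\Omega$ by compact hypersurfaces with finite holonomy. Consider the component of $\Omega$ containing the image of the given band. Its space of hypersurfaces is a $1$-manifold, whose boundary points represent the one-sided ones. If this $1$-manifold were compact, the component would be $M$, and its transverse orientation covering would fibre. If it is a half-open interval, we replace $M$ by the double covering determined by the one-sided hypersurface.

We may thus assume that the component is a band $O\subset M$. It has the type of the given band, and its frontier is disjoint from $\Omega$.

Let $M'$ be the covering of $M$ corresponding to the image of $\pi_1O$, and regard $O$ also as a subset of $M'$. Fix an end, say $t\to t_+$; the other one is treated in the same way. Put $O_+=\{t>t_1\}$, where $t_1$ will be increased as needed. Let $Z$ be the frontier of $O_+$ in $M'$, with $Y_{t_1}$ removed. Then
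\begin{equation}\label{max}
\text{no band in $M'$ meets $Z$.}
\end{equation}
Take a box in $M$ around a limit point of the end, disjoint from $Y_{t_1}$. Enlarge a nearby disc in $O_+\cap B$ until it touches the frontier. This gives a point $z_*\in Z$ reached by straight segments in $O_+$ from an open set of directions. Along them $t\to t_+$.

Call the end \emph{tame} if $O_+$ is relatively compact in $M'$. If it is not, choose $z_i\in O_+$ diverging in $M'$ and converging in $M$ to a point $z$. Take a box around $z$ disjoint from $Y_{t_1}$, and let $O_i$ be the component of $O_+\cap B$ containing $z_i$. Each $O_i$ lies in a single lift of the box. Passing to a subsequence, we may assume that
\begin{equation}\label{thin}
\text{the sets $O_i\subset B$ are pairwise disjoint, and $O_i\ni z_i\to z\in B$.}
\end{equation}

\emph{Step 2: $O$ is curved.} Suppose that it is straight. Then $x(z_*)\notin\R e$, for otherwise $E_t$ would be constant along our segments. So $E_t$ tends to the plane $\Ker\ell$ spanned by $e$ and $x(z_*)$. Using a segment not contained in that plane, we may assume that $E_t\ne\Ker\ell$ for $t>t_1$. The hypersurface $\ell(x)=0$ is well defined in $M'$ and contains $Z$. It meets the open set $O_+$ only where $x\in\R e$, and hence not at all.

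In \eqref{thin}, each $O_i$ would now be a component of $B$ minus a line, which is impossible. So the end is tame, and $Z$ is a compact open subset of the hypersurface. Every point of $Z$ is reached by segments in $O_+$, so that $x\notin\R e$ on $Z$. The basic submersion $[x]\in\mathbf P(E/\R e)$ then defines a band around a component of $Z$, contrary to \eqref{max}.

\emph{Step 3: $\det X=0$.} Let $v=\partial_\theta$. The function $S(v,v)$ is independent of $\theta$, and \eqref{hess} gives $dx(\nabla_vv)=X^2x+S(v,v)x$. Differentiate this in $\theta$ and apply $\nu$. Since $\nu(Xx)=0$ and $X^3\in\R X+\det X$, we get $S(v,\nabla_vv)=-\det X$. Hence
\[
C(v,v,v)=2\det X.
\]
Suppose that $\det X\ne0$. As $C$ is bounded on $M$, the Riemannian norm of $dt=\alpha(v,\cdot)$ has a positive lower bound on $O$. Also, $dt$ extends to the $1$-form $\det(x,Xx,dx)$ on $M'$, so that $t_+<\infty$, by integration along a segment to $z_*$. The gradient flow of $t$ now shows that $O_+$ lies within a bounded distance of $Y_{t_1}$. So the end is tame.

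Near $Z$, the extended form defines a foliation, pulled back from the analytic foliation of the sphere of rays by orbits of $e^{\R X}$. Moving from a point of $O_+$ so as to decrease $t$, one cannot reach $Z$. Hence a short transversal through a point of $Z$ meets $O_+$ exactly on one side of that point. So $Z$ is a finite union of compact leaves of this foliation. Their holonomy is trivial on one side, and therefore trivial by analyticity. Reeb stability now contradicts \eqref{max}.

\emph{Step 4: the limiting conic.} As $X$ has a cyclic vector, it is elliptic, hyperbolic or nilpotent. In suitable linear coordinates, $e^{\R X}$ preserves $\ell=y_0$ and, respectively,
\[
\psi=y_1^2+y_2^2,\qquad\psi=y_1y_2,\qquad\psi=y_1^2-2y_0y_2 .
\]
We also write $\ell,\psi$ for the functions $\ell(x),\psi(x)$ on $M'$. On $O$ they depend only on $t$. Since $Xx\ne0$ on $O$, the ratio $\psi/\ell^2$ is strictly monotone on each interval where $\ell\ne0$.

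We have $\ell(z_*)\ne0$. Otherwise the argument of Step 2, with the basic function $\ell$, would contradict \eqref{max}. Rescale $\ell$ so that $\ell(z_*)=1$, and set $c=\psi(z_*)$. Using a generic segment to $z_*$, we can choose $t_1$ and the sign in the quadratic form
\[
\varphi=\pm(\psi-c\ell^2)
\]
so that $\varphi>0$ and $1/2<\ell<2$ on $O_+$. On $Z$ we have $\varphi=0$.

\emph{Step 5: tame ends.} Let the end be tame. If $\varphi(x)$ had no critical point on $Z$, then $Z$ would be a compact open subset of a regular level, contrary to \eqref{max}. So $x\in\Ker\varphi$ at some point of $Z$. This means that $c=0$, that $X$ is not nilpotent, and that $x\in\Ker X$ there.

If $X$ were hyperbolic, $O_+$ would contain a quadrant of a box at that point. The levels $Y_t$ would cross it along hyperbolas of unbounded $\theta$-length. Their volumes would be unbounded, while $x$ stays bounded in the box, contrary to Lemma~\ref{vol}(b).

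Thus $X$ is elliptic, and the end is a punctured neighbourhood of a compact leaf $L$ on which $x\in\Ker X$. The holonomy group of $L$ is $h(\pi_1O)$. It is finitely generated and dense in $e^{\R X}$, so it contains an irrational rotation.

\emph{Step 6: ends that are not tame.} For such an end we prove three claims.
\begin{enumerate}
\item[(I)] Near the end and towards it, $\psi/\ell^2$ increases if $X$ is elliptic or nilpotent, and $|\psi/\ell^2|$ decreases if $X$ is hyperbolic.
\item[(II)] $S$ vanishes to infinite order somewhere.
\item[(III)] $g$ is incomplete.
\end{enumerate}

In the lift of the box containing $O_i$, the forms $\ell,\varphi$ become $\ell_i=\ell\circ g_i$ and $\varphi_i=\varphi\circ g_i$, with $g_i\in\mathrm{SL}(E)$. The set $O_i$ is a component of $B\cap\{\varphi_i>0\}$. We may assume that $\varphi_i/|\varphi_i|\to\varphi_\infty\ne0$, so that $\varphi_\infty(z)\ge0$.

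Suppose that $\varphi_\infty|_B$ had, at $z$, a positive value, a nonzero differential, or a direction of positive second derivative. Then, for large $i$, a segment in $\{\varphi_i>0\}$ would join $z_i$ to one of two fixed closed discs on which $\varphi_\infty>0$. This contradicts \eqref{thin}. So $\varphi_\infty$ is negative semidefinite, with $z$ in its kernel.

Fix a direction in $B$ in which $\varphi_\infty$ has a negative second derivative. On the line through $z_i$ in that direction, with a suitable length parameter $w$,
\[
\varphi_i=a_i(\varepsilon_i^2-w^2),\qquad\varepsilon_i\to0,\qquad |\varphi_i|=O(a_i).
\]
The segment $I_i=\{|w|<\varepsilon_i\}$ lies in $O_i$.

Projected into the plane $\ell=1$, the segment $g_iI_i$ has both endpoints on the conic $\psi=c$. In the elliptic and nilpotent cases $\psi$ is convex on that plane, so $\psi<c$ on the segment. In the hyperbolic case with $c\ne0$, the segment avoids $\psi=0$ if $t_1$ is close enough to $t_+$. It then joins two points of one branch, so $|\psi|>|c|$ on it. The hyperbolic case with $c=0$ is obvious. This proves (I).

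For (II), write $1/\ell=F(\varphi/\ell^2)$ on $O_+$. By homogeneity,
\begin{equation}\label{sig}
\sigma=\ell_i\,F(\varphi_i/\ell_i^2)\quad\text{on the cone over }O_i.
\end{equation}
Since $d\varphi_1\ne0$ at an endpoint of $I_1$, the function $F$ extends smoothly to $0$, with $F(0)=1$. If $F-1$ vanishes to infinite order at $0$, the surface $\sigma=1$ has contact of infinite order with a plane at that endpoint, and (II) follows.

Otherwise $F(s)=1+ks^j+O(s^{j+1})$, with $k\ne0$ and $j\ge1$. Then $\sigma-\ell_i$ vanishes to order $j$ at both endpoints of $I_i$. Its $2j$-th derivative along $I_i$ is that of $\sigma$, and so is bounded independently of $i$. By the Hermite interpolation estimate, $\sigma-\ell_i=O(\varepsilon_i^{2j})$ at $w=0$. There $\ell_i/\sigma\to1$ and $\varphi_i\to0$. Hence \eqref{sig} gives
\[
(a_i\varepsilon_i^2)^j=O(\varepsilon_i^{2j}).
\]
So the $a_i$, and with them the forms $\varphi_i$, are bounded. Differentiating \eqref{sig} at an endpoint of $I_i$, we get $d\sigma=\ell_i+F'(0)\,d\varphi_i/\sigma$. Thus the $\ell_i$ are bounded too.

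Choose $b>0$ such that $\varphi-b\ell^2$ is nondegenerate and takes a positive value. The forms $\varphi_i-b\ell_i^2$ are bounded, and have its determinant and signature. A subsequence converges to a form of the same signature. But the limit is negative semidefinite, since $\varphi_\infty$ is. This contradiction proves (II).

For (III), parametrize a segment ending at $z_*$ as a transverse geodesic $[0,1]\ni s\mapsto(t(s),\theta(s))$. Along $Y_{t(0)}$ choose a vector field $u$ on which $dt$ and $d\theta$ take the constant values $t'(0)$ and $\theta'(0)$. If $g$ were complete, the points $\exp(su)$, $0\le s\le1$, would form a compact subset of $M'$. The transverse connection is invariant under translations of $\theta$. So, for $s<1$, the map $\exp(su)$ sends $Y_{t(0)}$ into $Y_{t(s)}$. It is onto, being homotopic in $O$ to the inclusion. The end would thus be tame, which proves (III).

\emph{Step 7: conclusion.} Let $X$ be elliptic or nilpotent. Start at a level with $\ell\ne0$, and move so as to decrease $\psi/\ell^2$. We never reach a level with $\ell=0$, since $\psi>0$ on $\Ker\ell\smallsetminus\Ker X$. By (I), the end we approach is tame. So $X$ is elliptic, and we have the leaf $L$ of Step 5.

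If the other end is not tame, (II) and (III) give (ii) of Theorem~\ref{B}. If it is tame, the strictly monotone function $\ell/\sqrt\psi$ is unbounded at both ends, and so takes all real values. Then $x(\widetilde O)$ meets every ray outside $\Ker X$, and Lemma~\ref{vol}(b) gives \eqref{caps}.

Finally, let $X$ be hyperbolic. By Step 5 neither end is tame, so (II) and (III) hold. By (I) at both ends, $\psi/\ell^2$ cannot be defined and monotone on all of $O$. Hence $\ell=0$ on some level, and $P$ does not vanish identically on $\Ker\ell$. Being $e^{\R X}$-invariant, $P|_{\Ker\ell}$ is a multiple of a power of $\psi$. So $n-3$ is even, and (ii) of Theorem~\ref{B} holds.
\end{proof}

\section{Affine holonomy of leaves}\label{affine}
\begin{lemma}\label{two}
Let $g$ have index two, and let $Y$ be a compact leaf with trivial holonomy, or a level of a curved band. Then the leaves in $Y$ are complete, and $\pi_1Y$ is virtually solvable.
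\end{lemma}

\begin{proof}
The metric of $\D^\perp/\D$ is definite. Over $Y$, the bundle $\D$ has a frame parallel along the leaves, consisting of gradients of basic functions ($t$ and $\theta$, for a band). Choose a complement of $\D$ in $\D^\perp$, and split the velocity of a leaf geodesic accordingly as $\eta+v$, with $\eta\in\D$. The class of $v$ in $\D^\perp/\D$ is parallel, so $v$ is bounded. The geodesic equation then gives $|\dot\eta|\le\mathrm{const}\,(1+|\eta|)$. Completeness follows, as $Y$ is compact.

By Remark~\ref{dev}, $(\theta,p)$ identifies $\widetilde Y$ with some $\mathcal N_y$; for a leaf, we omit $\theta$ and put $X=0$. Hence $\pi_1Y$ embeds discretely in the group of pairs $(\tau,\gamma)\in\R\times\mathrm O(\T)$ such that $\gamma$ preserves $E^*$ and induces $e^{\tau X}$ on $E$. This group maps onto the compact group $\mathrm O(V)$ with solvable kernel, and (G1) applies.
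\end{proof}

\begin{lemma}\label{kron}
If $g$ has index two, no curved band has a hyperbolic or elliptic $X$.
\end{lemma}

\begin{proof}
Suppose the contrary. Let $\ell\circ X=0$, $Xe=0$ and $\ell(e)=1$. Choose a level $Y$ with $\ell(x)\ne0$. By Lemma~\ref{two}, the image in $\mathrm O(\T)$ of a finite-index subgroup $\Gamma\subset\pi_1Y$ has a Zariski-connected solvable closure $G$. As $\tau$ vanishes on $[\Gamma,\Gamma]$, the latter is discrete, as well as Zariski dense, in the unipotent group $[G,G]$. By (G3), each $\gamma\in\Gamma$ acts on the Lie algebra of $[G,G]$ with an integral characteristic polynomial.

The eigenvalues of $\gamma$ on $\T$ are $e^{\pm\kappa\tau_\gamma}$ and numbers of modulus one. In the elliptic case, choose $\gamma$ with $h(\gamma)$ of infinite order. In the hyperbolic case, choose $\gamma$ with $\tau_\gamma\ne0$ very small. Only finitely many monic integral polynomials of a given degree have all roots in a given disc. So, in both cases, the roots of our polynomial have modulus one, and are roots of unity by Kronecker's theorem.

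Replace $\gamma$ by a power. Its semisimple part $\gamma_s$ then acts trivially on the Lie algebras of $[G,G]$ and $G/[G,G]$, and so centralizes $G$. The orthogonal projection $\Pi$ of $\T$ onto the fixed space of $\gamma_s$ therefore commutes with $\Gamma$. Thus $Q(\Pi p)$ is bounded on $\widetilde Y$ and, by completeness of the leaves, on $N_x$.

Since $Xx\ne0$, some $\eta\in E^*$ has $\eta(x)=0$ and $\eta(e)=1$. Then $\Pi\eta=\ell$, and $p+s\eta\in N_x$ for all $s$, while
\[
Q(\Pi(p+s\eta))=Q(\Pi p)+2s\,\ell(x).
\]
This is unbounded, a contradiction.
\end{proof}

\begin{lemma}\label{factor}
Let $L$ be a compact leaf with trivial holonomy, or the leaf in \eqref{caps}, and put $x_0=x(L)$. If $L$ is complete and $\pi_1L$ is virtually solvable, then $P(x_0)\ne0$ and $P$ has a complex linear factor.
\end{lemma}

\begin{proof}
Use the flat connection of Section~\ref{volume} near $L$. The group $\pi_1L$ acts freely, properly and cocompactly on $N_{x_0}$. So a finite-index subgroup $\Gamma\subset\mathrm O(\T)$ is polycyclic of Hirsch length $n-2$, with a Zariski-connected closure $U\rtimes G_0$. Here $U$ is unipotent, $G_0$ is reductive, and $\dim U\le n-2$ by (G2).

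As $h(\Gamma)$ is relatively compact, $U$ acts trivially on $E$ and $E^*$. Identify $E$ with a $G_0$-invariant null complement of $(E^*)^\perp$. Then $G_0$ fixes $x_0$, so $\Gamma$ acts freely and properly on the contractible orbit $Ux_0$. Hence $\dim Ux_0=\dim U=n-2$.

For a basis $K_1,\dots,K_{n-2}$ of the Lie algebra $\mathfrak u$, put
\[
\Delta(y)=\mu_y(K_1y,\dots,K_{n-2}y).
\]
This is a polynomial by Remark~\ref{poly}, and $\Delta(x_0)\ne0$. Whenever $\Delta(y)\ne0$, the group $U$ is simply transitive on $N_y$, its orbits being closed. Elements of $G_0$ multiply $\Delta$ by constants, which equal $1$ since $x_0$ is fixed. Thus $\Delta$ is $e^{\R X}$-invariant. (For trivial holonomy we again omit $\theta$ and put $X=0$.)

For $y,y'$ near $x_0$, the map $(\theta,ue^{\theta X}y)\mapsto(\theta,ue^{\theta X}y')$, with $u\in U$, is an equivariant diffeomorphism $\mathcal N_y\to\mathcal N_{y'}$. It multiplies volumes by $\Delta(y')/\Delta(y)$. By Remark~\ref{equi}, $P$ is a nonzero multiple of $\Delta$. It remains to find a linear factor of $\Delta$.

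For $p\in N_y$ with $\Delta(y)\ne0$, let $\mathfrak d_p=\{K\in\mathfrak u:Kp\in E^*\}$. The map $K\mapsto Kp$ identifies $\mathfrak d_p$ with $y^\perp$. Let $\mathfrak u^j$ be the last term of the lower central series containing all $\mathfrak d_p$. Choose $\lambda\in\mathfrak u^*$ vanishing on $\mathfrak u^{j+1}$, but not on every $\mathfrak d_p$.

For $u\in U$, the map $\operatorname{Ad}u$ sends $\mathfrak d_p$ onto $\mathfrak d_{up}$, and is the identity on $\mathfrak u^j/\mathfrak u^{j+1}$. So the functional which $\lambda$ induces on $y^\perp$ does not depend on $p\in N_y$. Represent it by $y'\in E$, unique modulo $y$, and set
\[
m(y)=y\wedge y'\in\Lambda^2E.
\]
Then $m\not\equiv0$, and $m$ is homogeneous of degree zero. Cramer's rule for the equations $Ky=\det(e,y,\cdot)$, $e\in E$, combined with Remark~\ref{poly}, shows that $\Delta m$ is polynomial.

We claim that, if $m(y)\ne0$, then $m$ is constant on the plane $\Pi_y$ represented by $m(y)$, away from the zeros of $\Delta$. Choose $p'\in\T$ with $\langle Kp,p'\rangle=\lambda(K)$ for all $K\in\mathfrak u$. Its projection to $E$ serves as $y'$. Adding an element of $E^*$ to $p'$, we arrange that $\langle p,p'\rangle=Q(p')=0$. Then $p+sp'\in N_{y+sy'}$, and $\langle K(p+sp'),p'\rangle=\lambda(K)$ because $K$ is skew. So $m(y+sy')=y\wedge y'$, as claimed.

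The map $m$ is nonconstant, since $y\wedge m(y)=0$. Fix one plane $\Pi_{y_0}$. For generic $y$, the claim forces $\Pi_y$ to meet it in one of the finitely many lines on which $\Delta|_{\Pi_{y_0}}$ vanishes. Hence $m(y)\wedge e=0$ identically, for some $e\ne0$.

Write $m(y)=r(y)\,y\wedge e$. By the claim, $r$ is a rational function on $E/\R e$, and it is homogeneous of degree $-1$. Its reduced denominator is a binary form of positive degree. This form divides $\Delta$, as $\Delta m$ is polynomial and the components of $y\wedge e$ are coprime. Every such form has a complex linear factor.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}\label{proofs}
\begin{proof}[Proof of Theorem~\ref{B}]
By Remark~\ref{done}, $d=2$. Suppose first that some compact leaf has finite holonomy. By Lemma~\ref{seif}, $n$ is odd, $\rank\rho=2$ somewhere, and $P$ has no linear factor. Lemma~\ref{factor}, applied to the holonomy covering of the leaf, gives (i). By Lemma~\ref{two}, the index exceeds two.

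Otherwise, a covering of degree at most two satisfies \eqref{stand}, and none of its coverings of degree at most three fibres. Lemma~\ref{getband} provides a band. By Proposition~\ref{end}, every band is curved, so that $\rank\rho=2$ somewhere. The same proposition and Lemma~\ref{kron} show that the index exceeds two.

If (ii) fails, we have \eqref{caps}. Then $P(y)$ and $P(-y)$ are both positive for generic $y$, so $n$ is odd. If $L$ were complete with $\pi_1L$ virtually solvable, Lemma~\ref{factor} would give $P\ne0$ on all of $E\smallsetminus\{0\}$. It would also give a complex linear factor of $P$, which must have a nonzero real zero. So (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Each of (a), (b), (c) contradicts the conclusion of Theorem~\ref{B}. Analytic metrics fall under (c), for even $n$, since $\rho\not\equiv0$. Now let $g$ be Ricci-recurrent, so that $\nabla S=\xi\otimes S$ for some $1$-form $\xi$ wherever $S\ne0$. Symmetry of $C$ gives $\xi=0$ on the open set where $\rank S=2$. The determinant of $S$ relative to $\alpha$ therefore has zero differential wherever it is nonzero, and so is constant. As $C\not\equiv0$, it must vanish, and (b) holds.
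\end{proof}

\section{Examples}\label{examples}
We now prove Theorem~\ref{C}. As in the local theory of \cite{DRproj}, the metrics arise by a conformal change from Ricci-flat metrics with recurrent curvature.

Let $n=5+2m$, $\zeta=e^{\pi i/3}$ and $\Lambda=\Z[\zeta]$. On $\CC\times\R\times\CC\times\CC^m$ use the coordinates $(y,v,\xi,z)$, with $y=y_1+iy_2$ and $\xi=\xi_1+i\xi_2$. Let $u(y)$ be a nonzero multiple of $\sum_w\cos2\pi\langle w,y\rangle$, summed over the six shortest vectors of the lattice dual to $\Lambda$. Take the multiple so small that $|u_{11}+u_{22}|<3$, subscripts denoting partial derivatives. For any signs $\epsilon,\epsilon_1,\dots,\epsilon_m$, put
\begin{gather*}
\vartheta=dv+y_1dy_2-y_2dy_1,\qquad\eta_j=d\xi_j+u\,dy_j,\\
\hat g=2\,dy_1\,\eta_1+2\,dy_2\,\eta_2+\epsilon\vartheta^2+\textstyle\sum_k\epsilon_k|dz_k|^2 .
\end{gather*}
These metrics realize all signatures of index at least two in dimension $n$.

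The Levi-Civita connection of $\hat g$ makes $dy_j$ and $dz_k$ parallel. With $\lambda=\epsilon\vartheta+u_1dy_2-u_2dy_1$, it satisfies
\begin{gather*}
\hat\nabla\vartheta=dy_1\otimes dy_2-dy_2\otimes dy_1,\\
\hat\nabla\eta_1=\epsilon\,dy_2\otimes\vartheta+\lambda\otimes dy_2,\qquad
\hat\nabla\eta_2=-\epsilon\,dy_1\otimes\vartheta-\lambda\otimes dy_1,
\end{gather*}
since these formulae define a torsion-free metric connection. Differentiating once more, we find that the curvature tensor is, up to sign, $K\,\omega\otimes\omega$, where
\[
\omega=dy_1\wedge dy_2,\qquad K=3\epsilon+u_{11}+u_{22}\ne0.
\]
The forms $dy_j$ span a null plane, so $\hat g$ is Ricci-flat.

Set $\sigma=|K|^{-1/4}$ and $g=\sigma^{-2}\hat g$. The gradient of $\sigma$ is null and lies in $\Ker\omega$, and $d\sigma\wedge\omega=0$. The formulae for a conformal change \cite[Section 2]{DRproj} therefore give
\[
\nabla(\sigma^{-3}\omega)=0,\qquad W=\pm\,\sigma^{-3}\omega\otimes\sigma^{-3}\omega,\qquad S=\sigma^{-1}\textstyle\sum\sigma_{jk}\,dy_j\,dy_k .
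\]
So $W$ is parallel and nonzero. At $y=0$ the function $\sigma$ has a nondegenerate extremum, where $S$ is semidefinite of rank two. At an extremum of the opposite kind, $S$ is semidefinite of the opposite sign. Hence $S$ is not parallel, and $g$ is an analytic ECS metric. It is not Ricci-recurrent, by the proof of Theorem~\ref{A}.

Let $s=\sqrt3/2$. The maps
\[
(y,v,\xi,z)\mapsto(y+a,\ v+b-\operatorname{Im}(\bar ay),\ \xi+a',\ z+a''),
\]
with $a,a'\in\Lambda$, $a''\in\Lambda^m$ and $b\in s\Z$, form a group $\Gamma_1$ of isometries. The quotient by $\Gamma_1$ is the product of a compact Heisenberg manifold and a torus. The isometry
\[
r(y,v,\xi,z)=(\zeta y,\ v-s/6,\ \zeta\xi,\ \zeta z)
\]
normalizes $\Gamma_1$, and together they generate a group $\Gamma$ with $\Gamma/\Gamma_1\cong\Z_6$.

The action of $\Gamma$ is free. Indeed, a nontrivial stabilizer would contain some $\gamma r^j$ with $\gamma\in\Gamma_1$ and $j\in\{2,3\}$. Over its only fixed value $y=a/(1-\zeta^j)$, this element translates $v$ by
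\[
b-(1+|a|^2)s/3\quad(j=2),\qquad b-s/2\quad(j=3).
\]
Neither number is zero, as $|a|^2\equiv0$ or $1\pmod3$. So the quotient $M$ by $\Gamma$ is a compact ECS manifold.

Let $\Gamma'\subset\Gamma$ have index at most five, and let $\chi:\Gamma'\to\R$ be a homomorphism. A nonzero translation of $v$ is a commutator in $\Gamma'\cap\Gamma_1$. Hence, on that group, $\chi$ is given by a real-linear functional of $(a,a',a'')$. As $\Gamma'\not\subset\Gamma_1$, this functional is invariant under multiplication by some $\zeta^j\ne1$. So it vanishes, and $\chi=0$. Thus the corresponding covering has $b_1=0$, which settles the case of odd $n$.

By the theorem of Hiller and Sah \cite{HS}, a finite group is the holonomy group of a compact flat Riemannian manifold with $b_1=0$ if none of its nontrivial cyclic Sylow subgroups has a normal complement. Take such a manifold $(F,g_F)$ for the alternating group $A_6$. We may assume that $\dim F$ is odd, replacing $F$, if necessary, by the flat $5$-torus bundle associated with the reduced permutation representation. Since $A_6$ has no proper subgroup of index at most five, all coverings of $F$ of degree at most five have the same holonomy group, and hence $b_1=0$.

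The computation above shows that $\sigma^{-2}(\hat g+g_F)$ is an ECS metric on $M\times F$. A subgroup of index at most five in $\pi_1M\times\pi_1F$ meets each factor in a subgroup of index at most five. So it has no nonzero homomorphism to $\R$. Letting $m$ vary, we obtain all sufficiently large even dimensions.\qed

\section{Further remarks}
First, when $d=2$, the proof of Lemma~\ref{seif} gives a counterpart of \cite[Theorem A]{DTtop} for all smooth metrics. Suppose that two scalar invariants of a compact ECS manifold have independent differentials at some point. Scalar invariants are basic, so a regular level of the pair is a union of compact leaves with trivial holonomy. Consequently, all leaves of $\D^\perp$ are compact, and they form a Seifert fibration over a closed $2$-orbifold. If $n$ is even, or the index is two, this orbifold is a quotient of a flat torus by a finite group.

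Secondly, we have not proved that \emph{every} compact ECS manifold has a covering of degree at most six which fibres. Both alternatives left by Theorem~\ref{B} concern indefinite geometry along the leaves. These are affine manifolds with a parallel volume density, so (i) belongs with the problems of Markus and Auslander on completeness and solvability. In (ii), the arguments of Section~\ref{ends} stop at an incomplete end, along which the transverse surface has contact of infinite order with a plane.

\end{document}
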